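\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathcal A}
\newcommand{\br}[1]{\langle #1\rangle}

\title[One-Component Regularity for Hyperdissipative Flows]
{The Critical Prodi--Serrin Criterion via One Velocity Component for the
Three-Dimensional Hyperdissipative Navier--Stokes Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that one velocity component suffices in the scaling-invariant
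Prodi--Serrin criterion for the three-dimensional Navier--Stokes equations
with dissipation $(-\Delta)^\alpha$, for every $1<\alpha<5/4$. A Leray--Hopf
solution is smooth whenever
\[
 u^3\in L^p(0,T;L^m(\R^3)),\qquad
 \frac{2\alpha}p+\frac3m=2\alpha-1,\qquad \frac3{2\alpha-1}<m\le\infty .
\]
No Lorentz refinement in time and no summability in frequency is required.
At the endpoint $p=\infty$, smallness or continuity in time is enough. The
criterion extends to critical Besov spaces of smoothness greater than $-1$,
and it gives Leray's blow-up rate for each component along a sequence of times.

The proof builds on the frequency--scale matching of Guo, Wang, and Xiong.
The one-dimensional backward heat kernel used there has no positive analogue
when $\alpha>1$. We replace it by a Riesz potential of a Gaussian, which is an
explicit supersolution and for which the weighted dissipation is nonnegative.
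The energy in thin horizontal slabs then decays at a subcritical rate, however
large the horizontal velocity is.
\end{abstract}
\maketitle

\section{Introduction and main results}\label{sec:intro}

Let $\Lambda=(-\Delta)^{1/2}$. This paper concerns the hyperdissipative
Navier--Stokes system
\begin{equation}\label{eq:NS}
 \partial_tu+u\cdot\nabla u+\Lambda^{2\alpha}u+\nabla\pi=0,
 \qquad\nabla\cdot u=0\quad\text{in }\R^3\times(0,T),
\end{equation}
with velocity $u=(u^1,u^2,u^3)$ and pressure $\pi$. Its scaling is
$u\mapsto\lambda^{2\alpha-1}u(\lambda x,\lambda^{2\alpha}t)$. Lions proved
global regularity for $\alpha\ge5/4$ \cite{Lions}, and logarithmic
improvements are due to Tao and to Barbato, Morandin, and Romito
\cite{Tao,BMR}. For $1<\alpha<5/4$ the energy is supercritical. In this range
there is a partial regularity theory \cite{KP,CDM,Ozanski}, and a solution is
smooth if the full velocity satisfies the Prodi--Serrin condition
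\begin{equation}\label{eq:LPS}
 u\in L^p(0,T;L^m(\R^3)),\qquad \frac{2\alpha}p+\frac3m=2\alpha-1,
 \qquad\frac3{2\alpha-1}<m\le\infty;
\end{equation}
see \cite{Zhou}.

Whether a single component can take the place of $u$ in \eqref{eq:LPS} has
been studied mainly for $\alpha=1$, beginning with Neustupa and Penel
\cite{NP}. Energy estimates for derivatives of $u$ give criteria at a positive
distance from the scaling line \cite{KZ,CT,ZP}. Component reductions of this
kind for fractional dissipation can be found in \cite{Yamazaki}. Critical
criteria that require positive smoothness of $u^3$ were obtained from the
vorticity equation in \cite{CZ,CZZ,HLLZ}; see \cite{LYZ,GXZ} for recent work.

In Lebesgue spaces, Chae and Wolf covered the strictly subcritical range for
$\alpha=1$ by testing the local energy inequality with a backward heat kernel
in the variable $x_3$ \cite{CW}. Wang, Wu, and Zhang reached the scaling line
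in the smaller space $L^{p,1}_tL^m_x$ \cite{WWZ}. Guo, Wang, and Xiong reached
it in the Chemin--Lerner space $\widetilde L^p_t\dot B^0_{m,1}$, by matching
each dyadic block of $u^3$ with the vertical scale of the kernel \cite{GWX}.
To our knowledge, the plain condition
\begin{equation}\label{eq:problem}
 u^3\in L^p(0,T;L^m(\R^3)),\qquad\frac{2\alpha}p+\frac3m=2\alpha-1,
\end{equation}
has not been shown to imply regularity for any $\alpha<5/4$. For $\alpha>1$
the method of \cite{CW} is not available even in the subcritical range,
because the kernel of $e^{-t\Lambda^{2\alpha}}$ changes sign.

We settle this problem for every $1<\alpha<5/4$. Leray--Hopf and strong
solutions are defined in Section~\ref{sec:prelim}.

\begin{theorem}[One-component Prodi--Serrin criterion]\label{thm:main}
Let $1<\alpha<5/4$ and $m_c:=3/(2\alpha-1)$. There is $\eps>0$, depending only
on $\alpha$, with the following property. Let $u$ be a Leray--Hopf solution of
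\eqref{eq:NS} on $(0,T)$, and assume one of the following:
\begin{enumerate}
\item[(a)] \eqref{eq:problem} holds for some $m_c<m\le\infty$;
\item[(b)] $u^3\in C([0,T];L^{m_c}(\R^3))$;
\item[(c)] $\|u^3\|_{L^\infty(0,T;L^{m_c})}\le\eps$.
\end{enumerate}
Then $u\in C^\infty((0,T];H^k(\R^3))$ for every $k$.
\end{theorem}

\begin{remark}[Relation to earlier criteria]
\leavevmode
\begin{enumerate}
\item The exponents in (a) are exactly those of \eqref{eq:LPS}, including
$m=\infty$. Nothing is lost by discarding two components.
\item The criteria of \cite{WWZ,GWX} make the energy increments summable over
scales. This gives a type-I bound, which is followed by a compactness argument.
Here the increments need only be small, and the resulting bound is subcritical.
We use neither compactness, nor suitability of the solution, nor a hypothesis
on the initial vorticity.
\item Our gain over the critical rate is the power $\alpha-1$. The argument
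therefore does not decide \eqref{eq:problem} for $\alpha=1$. Nor do we treat
arbitrary large norms in $L^\infty_tL^{m_c}_x$. For $1<\alpha<5/4$ we do not
know an analogue of the theorem of \cite{ESS} even for the full velocity.
\end{enumerate}
\end{remark}

Theorem~\ref{thm:main} follows from a statement about single dyadic blocks on
short time intervals. We call $(p,m,\sigma)$ \emph{admissible} if
\begin{equation}\label{eq:admissible}
 1<p\le\infty,\qquad 2<m\le\infty,\qquad0\le\sigma<1,\qquad
 \frac{2\alpha}p+\frac3m+\sigma=2\alpha-1,
\end{equation}
and we put $\beta:=\sigma+3/m$. Thus $0\le\beta\le2\alpha-1$, and $\beta=0$
only for $(m,\sigma)=(\infty,0)$. For $t<T$ let $I_t:=(t,(t+T)/2)$.

\begin{theorem}[Frequency-localized criterion]\label{thm:blocks}
Let $1<\alpha<5/4$ and let $(p,m,\sigma)$ be admissible. There is
$\eps_0=\eps_0(\alpha,p,m,\sigma)>0$ such that the following holds. Let $u$ be
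a strong solution on $(0,T)$, $T<\infty$. Suppose that, for some $T_0\in(0,T)$
and $J\in\Z$ and for all $t\in[T_0,T)$,
\begin{equation}\label{eq:H}
 \begin{cases}
 \displaystyle\sup_{j\ge J}2^{-j\sigma}
 \|\dot\Delta_ju^3\|_{L^p(I_t;L^m)}\le\eps_0&\text{if }\beta>0,\\[2mm]
 \|u^3\|_{L^p(I_t;L^\infty)}\le\eps_0&\text{if }\beta=0.
 \end{cases}
\end{equation}
Then $u$ extends as a strong solution beyond $T$.
\end{theorem}

In particular, the frequency index $1$ of \cite{GWX} may be replaced by any
finite index, and negative smoothness is allowed.

\begin{corollary}[Critical Besov line]\label{cor:besov}
Let $1<\alpha<5/4$, $\frac{2\alpha}{2\alpha-1}<p<\infty$, $1\le q\le\infty$,
and suppose that
\[
 d:=\frac{2\alpha}p+\frac3q-(2\alpha-1)>-1 .
\]
If a Leray--Hopf solution satisfies $u^3\in L^p(0,T;\dot B^d_{q,\infty})$, or
$u^3\in\widetilde L^p(0,T;\dot B^d_{q,\ell})$ with $\ell<\infty$, then the
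conclusion of Theorem~\ref{thm:main} holds.
\end{corollary}

This contains the Chemin--Zhang type condition
$u^3\in L^p_t\dot H^{5/2-2\alpha+2\alpha/p}$. It also contains the condition
$\nabla u^3\in L^p_tL^q_x$ with $2\alpha/p+3/q=2\alpha$ and $3/(2\alpha)<q<3$.

\begin{corollary}[Blow-up rate of each component]\label{cor:rate}
Let $1<\alpha<5/4$, $m_c\le m\le\infty$, and $2\alpha/p+3/m=2\alpha-1$. There
is $c=c(\alpha,m)>0$ such that every strong solution with maximal time
$T^*<\infty$ satisfies
\[
 \limsup_{t\uparrow T^*}\,(T^*-t)^{1/p}\|u(t)\cdot e\|_{L^m}\ge c
 \qquad\text{for every unit vector }e .
\]
\end{corollary}

\subsection*{Strategy of the proof}
Write $s=\alpha-1$. The energy in a slab of thickness $\rho$ is critical when
it has size $\rho^{1-4s}$. As in \cite{CW}, a weight depending only on $x_3$
and $t$ produces a flux that contains the factor $u^3$. We estimate this flux
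by the scheme of \cite{GWX}. Blocks of $u^3$ below the frequency of the weight
gain from Bernstein's inequality, blocks above it gain by moving a derivative
onto the flux density, and the result is a summable two-sided kernel.

The new point is the weight. The pointwise inequality
$2v\cdot\Lambda^{2\alpha}v\ge\Lambda^{2\alpha}|v|^2$ of C\'ordoba and
C\'ordoba \cite{CC} fails for $\alpha>1$. We show that it survives after
integration against a function $\Psi(x_3)$ with $\Lambda^{2s}\Psi\ge0$. This is
in the spirit of Maz'ya's weighted positivity for operators of higher order,
studied for the fractional Laplacian in \cite{Eilertsen}. When
$\Lambda^{2s}\Psi$ is a Gaussian, a power series shows that the dilates of
$\Psi$ form a supersolution with decay rate $\rho^{1-3s}$. The spare factor
$\rho^{s}$ pays for a small loss at every scale.

Section~\ref{sec:prelim} collects the basic tools and constructs the weight.
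Section~\ref{sec:slab} contains the slab estimate, and Section~\ref{sec:proof}
deduces the results stated above.

\section{Preliminaries}\label{sec:prelim}

From now on $s:=\alpha-1\in(0,1/4)$. Unless stated otherwise, $c$ and $C$
denote positive constants that depend only on $\alpha$ and the exponents. We
write $x=(x_h,x_3)$, $\br y=(1+|y|^2)^{1/2}$, and $H^\infty=\bigcap_kH^k(\R^3)$.
The conjugate exponent of $q$ is $q'$, and $\mathcal R_i$ are the Riesz
transforms. The operators $\dot\Delta_j$ and $\dot S_j$ are the homogeneous
Littlewood--Paley projections of \cite{BCD}. The norm of
$\widetilde L^p_t\dot B^d_{q,\ell}$ is the $\ell$-summed norm of the sequence
$2^{jd}\|\dot\Delta_jf\|_{L^p_tL^q_x}$. If $\widehat f$ is supported in an
annulus $|\xi|\sim\lambda$ and $1\le q\le m\le\infty$, Bernstein's
inequalities give
\begin{equation}\label{eq:Bernstein}
 \|f\|_{L^m}\le C\lambda^{3/q-3/m}\|f\|_{L^q},\qquad
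 \|\nabla\Delta^{-1}f\|_{L^m}\le C\lambda^{-1}\|f\|_{L^m}.
\end{equation}

A \emph{strong solution} on an open interval $I$ is a solution that belongs to
$C^\infty(I;H^k)$ for every $k$, with
$\pi=\sum_{i,j}\mathcal R_i\mathcal R_j(u^iu^j)$. Its $L^2$ norm is
nonincreasing. A \emph{Leray--Hopf solution} is a distributional solution in
$L^\infty_tL^2_x\cap L^2_tH^\alpha_x$, weakly continuous in $L^2$, such that
\begin{equation}\label{eq:energy}
 \|u(t)\|_{L^2}^2+2\int_{t'}^t\|\Lambda^\alpha u\|_{L^2}^2\dd\tau
 \le\|u(t')\|_{L^2}^2
\end{equation}
for almost every $t'$ and all $t>t'$.

We use two standard facts. They are proved as for $\alpha=1$ in
\cite[Chapters 6--8]{RRS}; see also \cite{Ozanski}.
\begin{enumerate}
\item[(F1)] A divergence-free datum in $H^1$ at time $t'$ generates a unique
maximal solution in $C([t',T^*);H^1)\cap L^2_{\rm loc}([t',T^*);H^{1+\alpha})$.
It is strong on $(t',T^*)$. If $T^*<\infty$, then
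$\|\nabla u(t)\|_{L^2}\to\infty$ as $t\uparrow T^*$.
\item[(F2)] A Leray--Hopf solution that satisfies \eqref{eq:energy} from $t'$
and has $u(t')\in H^1$ agrees with this solution as long as both exist.
\end{enumerate}

Since $1<\alpha<3/2$, there is $c_\alpha>0$ such that, for $f\in H^\infty$,
\begin{equation}\label{eq:hyper}
 \Lambda^{2\alpha}f(x)=c_\alpha\int_{\R^3}
 \frac{f(x+y)-f(x)-y\cdot\nabla f(x)-\frac12(y\cdot\nabla)^2f(x)}
 {|y|^{3+2\alpha}}\dd y .
\end{equation}
Indeed, the numerator is $O(\min\{|y|^3,|y|^2\})$, so the integral converges
absolutely. Its symbol is
$\int(\cos(y\cdot\xi)-1+\frac12(y\cdot\xi)^2)|y|^{-3-2\alpha}\dd y$, a positive
multiple of $|\xi|^{2\alpha}$. We use \eqref{eq:hyper} as the definition when
$f\in C^3_b$. Fubini's theorem gives
\begin{equation}\label{eq:symmetry}
 \int g\,\Lambda^{2\alpha}f\dd x=\int f\,\Lambda^{2\alpha}g\dd x
 \qquad(f\in W^{3,1}\cap H^\infty,\ g\in C^3_b).
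\end{equation}

For $n\in\Z^3$ let $K_n:=n+[0,1)^3$, and put
\[
 \|f\|_{\A_q}:=\sum_{n\in\Z^3}\|f\|_{L^q(K_n)} .
\]
Then $\|f\|_{L^{q_0}(\R^3)}\le\|f\|_{\A_q}$ for $1\le q_0\le q$.

\begin{lemma}[Products on unit cubes]\label{lem:product}
If $0\le\tau_1,\tau_2<3/2$ and $1/q=1-(\tau_1+\tau_2)/3$, then
$\|fg\|_{\A_q}\le C\|f\|_{H^{\tau_1}}\|g\|_{H^{\tau_2}}$.
\end{lemma}

\begin{proof}
Take $\chi\in C_c^\infty$ with $\chi=1$ on $K_0$, and let
$\chi_n=\chi(\cdot-n)$. By the inequalities of H\"older and Sobolev,
$\|fg\|_{L^q(K_n)}\le C\|\chi_nf\|_{H^{\tau_1}}\|\chi_ng\|_{H^{\tau_2}}$.
The bound $\sum_n\|\chi_nf\|_{H^\tau}^2\le C\|f\|_{H^\tau}^2$ is clear for
$\tau=0$ and $\tau=2$, and follows in between by interpolation. Now sum over
$n$ and apply the Cauchy--Schwarz inequality.
\end{proof}

The profile that replaces the heat kernel is
\begin{equation}\label{eq:Psi}
 \Psi(y):=\kappa\int_0^\infty\xi^{-2s}e^{-\xi^2/2}\cos(y\xi)\dd\xi,
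 \qquad y\in\R,
\end{equation}
where $\kappa>0$ is fixed by $\Psi(0)=1$. We also regard $\Psi$ as the function
$x\mapsto\Psi(x_3)$ on $\R^3$.

\begin{lemma}[The vertical weight]\label{lem:weight}
Let $\mu:=1-3s$. For all $y\in\R$ and $k\ge0$,
\begin{gather}
 c\br y^{2s-1}\le\Psi(y)\le1,\qquad
 |\Psi^{(k)}(y)|\le C_k\br y^{2s-1-k},\label{eq:Psi-size}\\
 \int_\R\frac{\Psi(y)-\Psi(y-h)}{|h|^{1+2s}}\dd h\ge0 .\label{eq:Psi-super}
\end{gather}
Moreover, there is $\gamma>0$ such that
\begin{equation}\label{eq:Psi-parabolic}
 \gamma\,(\mu\Psi+y\Psi')\le\Lambda^{2\alpha}\Psi .
\end{equation}
\end{lemma}

\begin{proof}
Clearly $\Psi\le\Psi(0)=1$. The Fourier transform of $|y|^{2s-1}$ is a positive
multiple of $|\xi|^{-2s}$, so $\Psi$ is a positive multiple of
$|y|^{2s-1}*e^{-y^2/2}$. This gives the lower bound in \eqref{eq:Psi-size}.
The upper bounds follow on writing $|y|^{2s-1}$ as a compactly supported
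integrable function plus a smooth symbol of order $2s-1$.

The operator in \eqref{eq:Psi-super} multiplies $\cos(y\xi)$ by $c\,\xi^{2s}$.
By Fubini's theorem, the left side of \eqref{eq:Psi-super} is therefore a
positive multiple of $e^{-y^2/2}$. In the same way,
\begin{equation}\label{eq:LPsi}
 \Lambda^{2\alpha}\Psi
 =\kappa\int_0^\infty\xi^2e^{-\xi^2/2}\cos(y\xi)\dd\xi
 =c_0(1-y^2)e^{-y^2/2},\qquad c_0>0 .
\end{equation}

An integration by parts in \eqref{eq:Psi} gives $\Psi''+y\Psi'+(1-2s)\Psi=0$.
Hence the even entire function $M:=e^{y^2/2}\Psi$ solves $M''=yM'+2sM$, so that
\[
 M=\sum_{n\ge0}b_ny^{2n},\qquad b_0=1,\qquad
 b_n=\frac{2n-2+2s}{2n(2n-1)}\,b_{n-1}>0 .
\]
It follows that
\[
 e^{y^2/2}(\mu\Psi+y\Psi')=\mu M+yM'-y^2M
 =\mu+\sum_{n\ge1}\bigl((\mu+2n)b_n-b_{n-1}\bigr)y^{2n}.
\]
The coefficient of $y^2$ is $(\mu+2)s-1=-\mu-3s^2$. All later coefficients are
negative, because
\[
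 (\mu+2n)(2n-2+2s)-2n(2n-1)=-2ns-2\mu(1-s)<0 .
\]
Thus $\mu\Psi+y\Psi'\le\mu(1-y^2)e^{-y^2/2}$. By \eqref{eq:LPsi}, this is
\eqref{eq:Psi-parabolic} with $\gamma=c_0/\mu$.
\end{proof}

\section{The subcritical slab estimate}\label{sec:slab}

Fix an admissible triple $(p,m,\sigma)$. By \eqref{eq:admissible},
\begin{equation}\label{eq:pprime}
 \frac1{p'}=\frac{1+\beta}{2\alpha}.
\end{equation}
We work first at unit scale. For a real vector field $v\in H^\infty$, set
\[
 V:=\Psi^{1/2}v,\qquad
 \mathcal D(v):=\int\Psi\,v\cdot\Lambda^{2\alpha}v\dd x
 -\frac12\int|v|^2\Lambda^{2\alpha}\Psi\dd x .
\]

\begin{lemma}[Positivity of the weighted dissipation]\label{lem:dissipation}
We have $\mathcal D(v)\ge0$ and
\begin{equation}\label{eq:coercive}
 \|V\|_{H^\alpha}^2\le C\bigl(\mathcal D(v)+\|V\|_{L^2}^2\bigr).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: an integral formula.}
Applying \eqref{eq:hyper} to $v$ and to $|v|^2$, we find
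\[
 v\cdot\Lambda^{2\alpha}v-\frac12\Lambda^{2\alpha}|v|^2
 =\frac{c_\alpha}2\int
 \frac{|y\cdot\nabla v(x)|^2-|v(x+y)-v(x)|^2}{|y|^{3+2\alpha}}\dd y .
\]
The $L^1_x$ norm of the numerator is $O(\min\{|y|^3,|y|^2\})$. By
\eqref{eq:symmetry} and Fubini's theorem,
\[
 \mathcal D(v)=\frac{c_\alpha}2\int\frac{B(y)}{|y|^{3+2\alpha}}\dd y,\qquad
 B(y):=\int\Psi\bigl(|y\cdot\nabla v(x)|^2-|v(x+y)-v(x)|^2\bigr)\dd x .
\]

\emph{Step 2: positivity.}
Let $\delta_y^2v(x):=v(x+y)-2v(x+y/2)+v(x)$. The functions $1$ and
$\operatorname{sgn}(\theta-\frac12)$ are orthonormal in $L^2(0,1)$. Bessel's
inequality for $\theta\mapsto y\cdot\nabla v(x+\theta y)$ gives
\[
 |v(x+y)-v(x)|^2+|\delta_y^2v(x)|^2
 \le\int_0^1|y\cdot\nabla v(x+\theta y)|^2\dd\theta .
\]
After a translation in $x$, we obtain
$B(y)\ge\int\Psi|\delta_y^2v|^2\dd x+B_1(y)$, where
\[
 B_1(y):=\int_0^1\!\!\int|y\cdot\nabla v(x)|^2
 \bigl(\Psi(x_3)-\Psi(x_3-\theta y_3)\bigr)\dd x\dd\theta .
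\]
The integrand is bounded by $C|\nabla v(x)|^2\min\{|y|^3,|y|^2\}$, so we may
integrate against $|y|^{-3-2\alpha}\dd y$ in any order. We start with $y_h$.
The mixed terms are odd in $y_1$ or in $y_2$, and hence
\[
 \int_{\R^2}\frac{|y\cdot\nabla v|^2}{|y|^{5+2s}}\dd y_h
 =\frac{c_1|\nabla_hv|^2+c_2|\partial_3v|^2}{|y_3|^{1+2s}},\qquad c_1,c_2>0 .
\]
The integral in $y_3$ then produces $\theta^{2s}$ times the left side of
\eqref{eq:Psi-super}. Thus $B_1$ contributes a nonnegative amount, and
\begin{equation}\label{eq:D-lower}
 \mathcal D(v)\ge\frac{c_\alpha}2\int
 \frac{\|\Psi^{1/2}\delta_y^2v\|_{L^2}^2}{|y|^{3+2\alpha}}\dd y\ge0 .
\end{equation}

\emph{Step 3: coercivity.}
Let $|y|\le1$ and $g(\theta):=(\Psi(x_3)/\Psi(x_3+\theta y_3))^{1/2}$. Then
$g(0)=1$, and \eqref{eq:Psi-size} gives $|g'|\le C|y|$ and $|g''|\le C|y|^2$ on
$[0,1]$. We have
\begin{align*}
 \Psi^{1/2}\delta_y^2v=\delta_y^2V
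 &+(g(1)-1)\bigl(V(x+y)-V(x+y/2)\bigr)\\
 &+\bigl(g(1)-2g(\tfrac12)+1\bigr)V(x+y/2).
\end{align*}
Therefore
$\|\delta_y^2V\|_{L^2}\le\|\Psi^{1/2}\delta_y^2v\|_{L^2}+C|y|^2\|V\|_{H^1}$.
By Plancherel's theorem,
\[
 \int_{|y|\le1}\frac{\|\delta_y^2V\|_{L^2}^2}{|y|^{3+2\alpha}}\dd y
 =c\int|\widehat V|^2\int_{|y|\le1}
 \frac{\sin^4(y\cdot\xi/4)}{|y|^{3+2\alpha}}\dd y\dd\xi
 \ge c\int_{|\xi|\ge1}|\xi|^{2\alpha}|\widehat V|^2\dd\xi .
\]
Together with \eqref{eq:D-lower}, this yields
$\|V\|_{H^\alpha}^2\le C\mathcal D(v)+C\|V\|_{H^1}^2$. Since $\alpha>1$,
interpolation and Young's inequality give \eqref{eq:coercive}.
\end{proof}

The slow decay of $\Psi$ allows us to treat all distant pressure sources at once.

\begin{lemma}[Weighted pressure estimate]\label{lem:pressure}
For $1<q<\infty$ and $f\in L^2(\R^3)$,
\[
 \bigl\|\br{x_3}^{2s-2}\mathcal R_i\mathcal R_jf\bigr\|_{\A_q}
 \le C\|\Psi f\|_{\A_q}.
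\]
\end{lemma}

\begin{proof}
Fix $n\in\Z^3$ and write $f=\sum_lf\mathbf1_{K_l}$. We use the
Calder\'on--Zygmund theorem when $K_l$ touches $K_n$, and the kernel bound
$C|x-x'|^{-3}$ otherwise. This gives
\[
 \|\mathcal R_i\mathcal R_jf\|_{L^q(K_n)}
 \le C\sum_{l\in\Z^3}\br{n-l}^{-3}\|f\|_{L^q(K_l)} .
\]
For fixed $l$, summation over $n_h$ shows that
\[
 \sum_{n\in\Z^3}\br{n_3}^{2s-2}\br{n-l}^{-3}
 \le C\sum_{n_3\in\Z}\br{n_3}^{2s-2}\br{n_3-l_3}^{-1}.
\]
The terms with $|n_3-l_3|\ge|l_3|/2$ contribute at most $C\br{l_3}^{-1}$,
because $2-2s>1$. The others contribute at most
$C\br{l_3}^{2s-2}\log(2+|l_3|)\le C\br{l_3}^{-1}$. Finally,
$\br{l_3}^{-1}\le C\Psi$ on $K_l$ by \eqref{eq:Psi-size}.
\end{proof}

Define the flux density
\[
 G:=\Psi'(x_3)\Bigl(\frac12|v|^2
 +\sum_{i,j}\mathcal R_i\mathcal R_j(v^iv^j)\Bigr).
\]

\begin{lemma}[Bounds for the flux density]\label{lem:density}
Let $\Theta:=\|V\|_{L^2}^{2/p}\|V\|_{H^\alpha}^{2/p'}$. Then
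$\|G\|_{L^1}\le C\Theta$. If $\beta>0$, then also
$\|\nabla G\|_{L^{m'}}\le C\Theta$.
\end{lemma}

\begin{proof}
By \eqref{eq:Psi-size} we have $|\Psi'|+|\Psi''|\le C\br{x_3}^{2s-2}\le C\Psi$
and $\Psi^{1/2}|\nabla v|\le C(|V|+|\nabla V|)$. Riesz transforms commute with
derivatives, so Lemma~\ref{lem:pressure} gives, for $1<q<\infty$,
\[
 \|G\|_{\A_q}\le C\bigl\||V|^2\bigr\|_{\A_q},\qquad
 \|\nabla G\|_{\A_q}\le C\bigl\||V|(|V|+|\nabla V|)\bigr\|_{\A_q}.
\]

If $\beta=0$, take $q=3/2$ and $\tau_1=\tau_2=1/2$ in Lemma~\ref{lem:product}.
Interpolation and \eqref{eq:pprime} give
$\|G\|_{L^1}\le C\|V\|_{H^{1/2}}^2\le C\Theta$.

If $\beta>0$, take
\[
 \frac1q=1-\frac\beta3,\qquad
 \tau_1=\frac{\alpha\beta}{2\alpha-1},\qquad
 \tau_2=\frac{s\beta}{2\alpha-1}.
\]
Then $\tau_1+\tau_2=\beta$, $\tau_1\le\alpha$, and $1+\tau_2\le\alpha$. Also
$1<q<2$, and $q\ge m'$ because $\sigma\ge0$. Hence
\[
 \|G\|_{L^1}+\|\nabla G\|_{L^{m'}}
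 \le C\|V\|_{H^{\tau_1}}\|V\|_{H^{1+\tau_2}}
 \le C\|V\|_{L^2}^{2-(1+\beta)/\alpha}\|V\|_{H^\alpha}^{(1+\beta)/\alpha},
\]
and the right side equals $C\Theta$ by \eqref{eq:pprime}.
\end{proof}

We now pass to an arbitrary scale. Let $u$ be a strong solution. For $r>0$ and
$z\in\R$, put $\psi(x):=\Psi((x_3-z)/r)$ and
\begin{gather*}
 X:=\int\psi|u|^2\dd x,\qquad
 D:=\int\psi\,u\cdot\Lambda^{2\alpha}u\dd x
 -\frac12\int|u|^2\Lambda^{2\alpha}\psi\dd x,\\
 F:=\int\bigl(|u|^2+2\pi\bigr)u^3\,\partial_3\psi\dd x .
\end{gather*}
When $\beta>0$, introduce the block amplitudes and the two-sided kernel
\[
 a_j(t):=2^{-j\sigma}\|\dot\Delta_ju^3(t)\|_{L^m},\qquad
 \mathcal K(\lambda):=\min\{\lambda^\beta,\lambda^{\sigma-1}\}.
\]
Since $\beta>0$ and $\sigma<1$,
\begin{equation}\label{eq:kernel}
 \sup_{r>0}\sum_{j\in\Z}\mathcal K(2^jr)<\infty .
\end{equation}
The size of $u^3$ seen at scale $r$ is
\[
 N_r(t):=\sum_{j\in\Z}\mathcal K(2^jr)\,a_j(t)\quad\text{if }\beta>0,\qquad
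 N_r(t):=\|u^3(t)\|_{L^\infty}\quad\text{if }\beta=0 .
\]

\begin{lemma}[Frequency-resolved flux]\label{lem:flux}
At each time, $D\ge0$ and
\begin{equation}\label{eq:flux}
 |F|\le C_1N_r\,X^{1/p}\bigl(D+r^{-2\alpha}X\bigr)^{1/p'},
\end{equation}
where $C_1$ depends only on $\alpha$ and $(p,m,\sigma)$.
\end{lemma}

\begin{proof}
Apply the preceding lemmas to $v(x):=u(rx+ze_3,t)$. We have
\[
 X=r^3\|V\|_{L^2}^2,\qquad D=r^{3-2\alpha}\mathcal D(v)\ge0,\qquad
 F=2r^2\int v^3G\dd x .
\]
By \eqref{eq:coercive} and \eqref{eq:pprime},
\[
 \Theta\le Cr^{\beta-2}X^{1/p}\bigl(D+r^{-2\alpha}X\bigr)^{1/p'} .
\]
It is thus enough to prove $|\int v^3G|\le Cr^{-\beta}N_r\Theta$. For $\beta=0$
this follows from $\|G\|_{L^1}\le C\Theta$.

Let $\beta>0$ and $w_j(x):=(\dot\Delta_ju^3)(rx+ze_3,t)$. The frequencies of
$w_j$ have size $\lambda=2^jr$, and
$\|w_j\|_{L^m}=r^{-\beta}\lambda^\sigma a_j$. The first inequality in
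\eqref{eq:Bernstein} and Lemma~\ref{lem:density} give
\[
 \Bigl|\int w_jG\Bigr|\le\|w_j\|_{L^\infty}\|G\|_{L^1}
 \le Cr^{-\beta}\lambda^{\beta}a_j\Theta .
\]
Integrating by parts and using the second inequality, we also get
\[
 \Bigl|\int w_jG\Bigr|=\Bigl|\int\nabla\Delta^{-1}w_j\cdot\nabla G\Bigr|
 \le Cr^{-\beta}\lambda^{\sigma-1}a_j\Theta .
\]
Since $v^3=\sum_jw_j$ in $L^2$ and $G\in L^2$, we may take the smaller bound
for each $j$ and sum.
\end{proof}

Next we let the scale shrink in time. Put $\delta:=\min\{1,\gamma s/4\}$, with
$\gamma$ as in Lemma~\ref{lem:weight}.

\begin{proposition}[Weighted energy decay]\label{prop:decay}
Let $u$ be a strong solution on an interval containing $[t_1,t_0]$. Let
$\rho>0$, and define
\begin{equation}\label{eq:r}
 r(t):=\bigl(\rho^{2\alpha}+2\alpha\gamma(t_0-t)\bigr)^{1/(2\alpha)} .
\end{equation}
If $p<\infty$, then for every $z\in\R$,
\begin{equation}\label{eq:decay}
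 \int_{|x_3-z|<\rho}|u(t_0)|^2\dd x
 \le C\Bigl(\frac\rho{r(t_1)}\Bigr)^{\mu-s/4}
 \exp\Bigl(C_2\int_{t_1}^{t_0}N_{r(t)}(t)^p\dd t\Bigr)\|u(t_1)\|_{L^2}^2 .
\end{equation}
If $p=\infty$ and $C_1N_{r(t)}(t)\le\delta$ almost everywhere on $(t_1,t_0)$,
the same bound holds without the exponential factor.
\end{proposition}

\begin{proof}
Define $\psi,X,D,F$ with $r=r(t)$. The weight and its derivatives are bounded,
and $u,\pi\in H^\infty$. We may therefore multiply \eqref{eq:NS} by $2\psi u$
and integrate over $\R^3$. Since $\nabla_h\psi=0$, this gives
\[
 X'+2D=\int(\partial_t\psi-\Lambda^{2\alpha}\psi)|u|^2\dd x+F .
\]
By \eqref{eq:r}, $r'/r=-\gamma r^{-2\alpha}$. With $y=(x_3-z)/r$, inequality
\eqref{eq:Psi-parabolic} yields
\[
 \partial_t\psi-\Lambda^{2\alpha}\psi
 =r^{-2\alpha}\bigl(\gamma y\Psi'-\Lambda^{2\alpha}\Psi\bigr)(y)
 \le-\mu\gamma r^{-2\alpha}\psi .
\]
For $p<\infty$, Lemma~\ref{lem:flux} and Young's inequality give
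\[
 |F|\le\delta\bigl(D+r^{-2\alpha}X\bigr)+C_2N_r^pX .
\]
For $p=\infty$ this holds without the last term, by assumption. As $D\ge0$,
we conclude that
\[
 X'\le\Bigl(\bigl(\mu-\tfrac s4\bigr)\frac{r'}r+C_2N_r^p\Bigr)X ,
\]
again without the last term if $p=\infty$. We integrate over $(t_1,t_0)$. By
\eqref{eq:Psi-size}, $X(t_1)\le\|u(t_1)\|_{L^2}^2$, and $\psi(\cdot,t_0)\ge c$
on $\{|x_3-z|<\rho\}$. This proves the claim.
\end{proof}

\begin{corollary}[Subcritical slab energy]\label{cor:slab}
There is $\eps_0=\eps_0(\alpha,p,m,\sigma)>0$ with the following property. Let
$u$ be a strong solution on $(0,T)$ that satisfies \eqref{eq:H}, and put
$R(t):=(2\alpha\gamma(T-t))^{1/(2\alpha)}$. Then there are $T_1<T$ and
$A<\infty$ such that
\begin{equation}\label{eq:slab}
 \sup_{z\in\R}\int_{|x_3-z|<\rho}|u(x,t)|^2\dd x\le A\rho^{1-7s/2}
 \qquad\bigl(T_1\le t<T,\ 0<\rho\le R(t)\bigr).
\end{equation}
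\end{corollary}

\begin{proof}
Let $E:=\|u(T_0)\|_{L^2}$. Choose $t_1\in[T_0,T)$ so close to $T$ that
\begin{equation}\label{eq:t1}
 2^{3J/2}E\,R(t_1)^{2\alpha-1}\le\eps_0,
\end{equation}
and set $T_1:=(t_1+T)/2$. Fix $t_0\in[T_1,T)$ and $\rho\le R(t_0)$. The
function \eqref{eq:r} satisfies $r(t)^{2\alpha}=2\alpha\gamma(t_*-t)$ for some
$t_*\in(t_0,T]$. In particular, $r(t)\le R(t)$ and $r(t_1)\ge R(t_1)/2$.

Put $\tau_k:=t_*-2^{-k}(t_*-t_1)$ and
$I^k:=(\tau_k,\tau_{k+1})\cap(t_1,t_0)$ for $k\ge0$. At most
$1+2\alpha\log_2(r(t_1)/\rho)$ of these intervals are nonempty. Since
$t_*\le T$, each $I^k$ lies in the interval $I_{\tau_k}$ of \eqref{eq:H}.
We claim that
\begin{equation}\label{eq:window}
 \|N_{r(t)}(t)\|_{L^p(I^k)}\le C_3\eps_0,
\end{equation}
where $C_3$ depends only on $\alpha$ and $(p,m,\sigma)$.

For $\beta=0$ this is contained in \eqref{eq:H}. Let $\beta>0$ and
$r_k:=r(\tau_k)$. On $I^k$ we have $r_k/2\le r(t)\le r_k$, and so
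$\mathcal K(2^jr(t))\le2\mathcal K(2^jr_k)$. Minkowski's inequality gives
\[
 \|N_{r(t)}(t)\|_{L^p(I^k)}\le2\sum_j\mathcal K(2^jr_k)\|a_j\|_{L^p(I^k)} .
\]
The terms with $j\ge J$ contribute at most $C\eps_0$, by \eqref{eq:H} and
\eqref{eq:kernel}. For $j<J$ we use $a_j\le C2^{j(3/2-\beta)}E$, which follows
from \eqref{eq:Bernstein}, together with $|I^k|\le Cr_k^{2\alpha}$. By
\eqref{eq:t1}, these terms contribute at most
\[
 C\sum_{j<J}(2^jr_k)^\beta r_k^{2\alpha/p}\,2^{j(3/2-\beta)}E
 \le C2^{3J/2}E\,r_k^{2\alpha-1}\le C\eps_0 .
\]
This proves \eqref{eq:window}.

If $p=\infty$, choose $\eps_0$ so that $C_1C_3\eps_0\le\delta$. If $p<\infty$,
choose it so that $C_2(C_3\eps_0)^p\le s\log2/(8\alpha)$. The exponential in
\eqref{eq:decay} is then at most $2(r(t_1)/\rho)^{s/4}$. In both cases,
Proposition~\ref{prop:decay} gives
\[
 \int_{|x_3-z|<\rho}|u(t_0)|^2\dd x
 \le CE^2\Bigl(\frac{\rho}{r(t_1)}\Bigr)^{\mu-s/2}.
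\]
Since $\mu-s/2=1-7s/2$ and $r(t_1)\ge R(t_1)/2$, this is \eqref{eq:slab}.
\end{proof}

\section{Continuation and proof of the main results}\label{sec:proof}

The exponent in \eqref{eq:slab} exceeds the critical value $1-4s$. An
enstrophy estimate converts this margin into regularity.

\begin{proposition}[Slab decay implies continuation]\label{prop:continuation}
A strong solution on $(0,T)$ that satisfies \eqref{eq:slab} extends as a strong
solution beyond $T$.
\end{proposition}

\begin{proof}
In this proof $C$ may depend on $A$. Fix $t\in[T_1,T)$, write $R=R(t)$, and
choose $k\in\Z$ with $R/2<2^{-k}\le R$. The kernels of $\dot\Delta_j$ and
$\dot S_j$ are rescaled Schwartz functions, and a ball of radius $2^{-j}$ lies
in a slab of half-width $2^{-j}$. Hence, for $j\ge k$,
\begin{align*}
 \|\nabla\dot\Delta_ju\|_{L^\infty}+\|\nabla\dot S_ju\|_{L^\infty}
 &\le C2^{5j/2}\sup_{x}\|u\|_{L^2(B(x,2^{-j}))}\\
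 &\le C2^{j(2+7s/4)}=C2^{j(2\alpha-s/4)} .
\end{align*}
For the low frequencies this gives
\[
 \|\nabla\dot S_ku\|_{L^3}^3
 \le\|\nabla\dot S_ku\|_{L^\infty}\|\nabla\dot S_ku\|_{L^2}^2
 \le CR^{s/4-2\alpha}\|\nabla u\|_{L^2}^2 .
\]
For $j\ge k$ we have
$\|\nabla\dot\Delta_ju\|_{L^2}\le C2^{-j\alpha}\|\Lambda^{1+\alpha}u\|_{L^2}$,
and therefore
\[
 \|\nabla\dot\Delta_ju\|_{L^3}
 \le\|\nabla\dot\Delta_ju\|_{L^\infty}^{1/3}\|\nabla\dot\Delta_ju\|_{L^2}^{2/3}
 \le C2^{-js/12}\|\Lambda^{1+\alpha}u\|_{L^2}^{2/3}.
\]
We test \eqref{eq:NS} with $-\Delta u$ and write
$u=\dot S_ku+\sum_{j\ge k}\dot\Delta_ju$. The result is
\begin{align*}
 \frac12\frac{\mathrm d}{\mathrm dt}\|\nabla u\|_{L^2}^2
 +\|\Lambda^{1+\alpha}u\|_{L^2}^2 &\le\|\nabla u\|_{L^3}^3\\
 &\le CR^{s/4-2\alpha}\|\nabla u\|_{L^2}^2
 +CR^{s/4}\|\Lambda^{1+\alpha}u\|_{L^2}^2 .
\end{align*}
Since $R(t)\to0$ as $t\uparrow T$, the last term is absorbed by the left side
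for $t$ near $T$. The coefficient
$R(t)^{s/4-2\alpha}=C(T-t)^{-1+s/(8\alpha)}$ is integrable. By Gronwall's lemma,
$\|\nabla u(t)\|_{L^2}$ stays bounded as $t\uparrow T$, and (F1) gives the
extension.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:blocks}]
Take $\eps_0$ from Corollary~\ref{cor:slab} and apply
Proposition~\ref{prop:continuation}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For almost every $t'\in(0,T)$, inequality \eqref{eq:energy} holds from $t'$ and
$u(t')\in H^\alpha\subset H^1$. Let $T^*$ be the maximal time of the solution
given by (F1) for such a $t'$. By (F2), that solution equals $u$ on
$(t',\min\{T,T^*\})$. Since $t'$ may be taken arbitrarily small, it suffices to
show that $T^*>T$.

Suppose that $T^*\le T$. We verify \eqref{eq:H} for the triple $(p,m,0)$ on
$(t',T^*)$, with $(p,m)=(\infty,m_c)$ in cases (b) and (c). Recall that
$\|\dot\Delta_jf\|_{L^m}\le C\|f\|_{L^m}$.

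In case (a) we have $p<\infty$, so $\|u^3\|_{L^p(T_0,T^*;L^m)}\to0$ as
$T_0\uparrow T^*$. This gives \eqref{eq:H}, both for $m<\infty$ and for
$m=\infty$. In case (b) the set $\{u^3(t):0\le t\le T\}$ is compact in
$L^{m_c}$. The operators $\dot\Delta_j$ are uniformly bounded and tend to zero
strongly on $L^{m_c}$ as $j\to\infty$. They therefore tend to zero uniformly on
this set, and \eqref{eq:H} holds for large $J$. In case (c) it holds provided
$C\eps\le\eps_0$.

In each case Theorem~\ref{thm:blocks} contradicts the maximality of $T^*$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:besov}]
Let $\beta:=2\alpha-1-2\alpha/p$, so that $0<\beta<3/2$ and $d=3/q-\beta$. If
$d\le0$, take $(m,\sigma)=(q,-d)$. If $d>0$, take $(m,\sigma)=(3/\beta,0)$. In
both cases $(p,m,\sigma)$ is admissible, and \eqref{eq:Bernstein} gives
\[
 2^{-j\sigma}\|\dot\Delta_ju^3\|_{L^m}\le C2^{jd}\|\dot\Delta_ju^3\|_{L^q}.
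\]
We argue as in the previous proof. If $u^3\in L^p_t\dot B^d_{q,\infty}$, then
\eqref{eq:H} holds for $T_0$ near $T^*$, by absolute continuity of the
integral. If $u^3\in\widetilde L^p_t\dot B^d_{q,\ell}$ with $\ell<\infty$, it
holds for large $J$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rate}]
By rotation we may assume that $e=e_3$. If the upper limit is less than $c$,
then $\|u^3(t)\|_{L^m}\le c(T^*-t)^{-1/p}$ for $t$ near $T^*$. For such $t$,
\[
 \|u^3\|_{L^p(t,(t+T^*)/2;L^m)}\le c\,(\log2)^{1/p}\le c .
\]
If $c$ is small in terms of $\alpha$ and $m$, this implies \eqref{eq:H} for
$(p,m,0)$. Theorem~\ref{thm:blocks} then contradicts the maximality of $T^*$.
\end{proof}

\end{document}
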